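\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bp}{\noindent {\sc Proof: }}
\newcommand{\eop}{\nopagebreak \hspace*{\fill}{$\diamond$} \medskip}

\begin{document}
\title{On torsion combings and finite coverings of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A torsion combing of a compact oriented $3$-manifold is a homotopy class of unit vector fields whose normal plane field has a torsion Euler class.
Lescop extended the Pontrjagin number $p_1$ from parallelizations to torsion combings, in such a way that its variation is four times a linking number.
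We give a short proof of her theorem, both for closed manifolds and for manifolds with boundary $S^2$.
A torsion combing extends to a parallelization over a finite covering. This expresses $p_1$ in terms of the degree of a map to $SO(3)$, and it reduces the variation formula to the fact that two circles of $SO(3)$ have linking number $-\frac12$.
The same covering identifies $p_1$ with the Gompf invariant.
\end{abstract}

\section{Introduction}

\subsection{General introduction}

Let $M$ be a smooth $3$-manifold, compact, connected and oriented. We assume that $M$ is closed, or that a collar of $\partial M$ is identified with a collar of $S^2$ in the unit ball $B^3$ of $\RR^3$. Let $UM$ be the sphere bundle of $TM$.
Parallelizations $\tau\colon M\times\RR^3\to TM$ are positively oriented. Near $\partial M$, they must agree with the standard parallelization of $\RR^3$, and sections of $UM$ must be constant. These conditions also apply during homotopies, in which the constant may vary.

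The homotopy classes $[X]$ of sections $X$ of $UM$ are the {\em combings\/} of $M$. We call $X$ and $[X]$ {\em torsion\/} if the plane bundle $X^{\perp}$ has an Euler class of finite order in $H^2(M;\ZZ)=H^2(M,\partial M;\ZZ)$. Two sections define the same {\em Spin$^c$-structure\/} if they become homotopic once an interior point is removed from $M$.

Every parallelization $\tau$ has a Pontrjagin number $p_1(\tau)\in\ZZ$, whose definition is recalled in Subsection~\ref{subpar}. The main theorem of Lescop's article \cite{Les} extends $p_1$ to a rational invariant of torsion combings. The purpose of this note is to deduce that theorem from elementary properties of the degree of a map.

\subsection{Conventions and notations}

Our sign conventions agree with those of \cite{Les}. The outward normal comes first when a boundary is oriented. A coorientation of a submanifold followed by its orientation gives the ambient orientation, and transverse preimages carry the pulled-back coorientation.
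If $A$ and $B$ are disjoint rationally null-homologous links, then $lk(A,B)=lk(B,A)$ is the algebraic intersection of $B$ with a rational chain whose boundary is $A$.

Maps are smooth, and the usual smoothing of continuous maps and homotopies is left implicit. Coverings are oriented by their base, and they need not be connected. The degree of a map with a disconnected source is the sum of the degrees of its restrictions to the components.

Let $(e_1,e_2,e_3)$ be the standard basis of $\RR^3$. For $v\in\RR^3$, let $\exp(v)$ be the rotation of angle $\|v\|$ about $v$. We orient $SO(3)$ so that $\exp$ preserves the orientation near $0$. We write $p_{S^2}\colon SO(3)\to S^2$ for the circle bundle $r\mapsto re_1$. Maps to $SO(3)$ are multiplied pointwise, and they act pointwise on maps to $\RR^3$.

\subsection{Expanded introduction}

A parallelization turns sections of $UM$ into maps to $S^2$. Two sections $X$ and $Y$ are {\em transverse\/} if, for $\varepsilon=\pm1$, the map $(X,\varepsilon Y)$ is transverse to the diagonal of $S^2\times S^2$. The preimage of the diagonal is then an oriented link $L_{X=\varepsilon Y}$. Equivalently, at each zero $m$ of $X-\varepsilon Y\colon M\to\RR^3$, the differential of $X-\varepsilon Y$ maps $T_mM$ onto the oriented plane $T_{X(m)}S^2$, and this differential coorients $L_{X=\varepsilon Y}$. These notions are independent of the parallelization.

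The following statement is \cite[Theorem 1.2]{Les}. We prove it in Subsection~\ref{subproof}.

\begin{theorem}[Lescop]
\label{thmmain}
Exactly one map $p_1$ from the set of torsion combings of $M$ to $\QQ$ has the following two properties.
\begin{itemize}
\item[(a)] If $X$ is the first vector of a parallelization $\tau$, then $p_1([X])=p_1(\tau)$.
\item[(b)] If $X$ and $Y$ are transverse torsion sections, then
$$p_1([Y])-p_1([X])=4\,lk(L_{X=Y},L_{X=-Y}).$$
\end{itemize}
Furthermore,
\begin{itemize}
\item[(c)] $p_1([-X])=p_1([X])$ for every torsion combing $[X]$, and
\item[(d)] $p_1$ is injective on the torsion combings of any given Spin$^c$-structure.
\end{itemize}
\end{theorem}

Here is the idea. If the Euler class of $X^{\perp}$ is killed by $n$, then $X$ extends to a parallelization over an $n$-fold covering. Comparing this parallelization with a fixed parallelization $\tau$ of $M$ gives a map $f$ from the covering to $SO(3)$, and we set
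$$p_1([X])=p_1(\tau)+\frac{2\deg(f)}{n}.$$
Over a finite covering, the links $L_{X=Y}$ and $L_{X=-Y}$ become the preimages of two fixed circles under the quotient of two such maps. This gives (b).

The proof in \cite{Les} rests on a cocycle identity for $lk(L_{X=Y},L_{X=-Y})$, which is obtained by constructing rational $4$-chains in the $6$-manifold $[0,1]\times UM$ and by intersecting them \cite[Subsection 3.1]{Les}. It also uses the Pontrjagin classification of combings by framed cobordism classes of links \cite[Section 2]{Les}, and the rank of the group of homotopy classes of maps from $M$ to $SO(3)$. Magot \cite{Mag} extends the theorem to arbitrary boundaries, with similar chains and with pseudo-parallelizations. None of these tools is needed here. Lescop derives the case $n=1$ of our Proposition~\ref{propkey} from her cocycle identity \cite[Subsection 4.2]{Les}. We go in the opposite direction: this case has a direct proof, and coverings reduce the general case to it. Our proof of Theorem~\ref{thmmain} only assumes the parallelizability of $M$, the definition of $p_1(\tau)$, and textbook facts about transversality, degrees and characteristic classes.

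Several ingredients have earlier sources. Reading a Hopf invariant as the degree of a lift to $S^3$ is classical, see Pontrjagin \cite{Pon}, and Kuperberg \cite[Section 2]{Kup} compares combings and parallelizations through $p_{S^2}$.
Auckly and Kapitanski \cite[Subsection 2.1]{AK} express the Hopf invariant of a torsion map $M\to S^2$ as a normalized degree. They kill the torsion class by composing with a self-map of $S^2$. This operation changes the links $L_{X=\pm Y}$, whereas a covering of $M$ merely lifts them. They also compare two maps to $S^2$ by means of the degree of a map to $S^3$ that carries one to the other, as we do for (d).
Pull-backs of plane fields and of parallelizations to finite coverings are used by Gompf \cite{Go} and by Gadgil \cite{Gad} to study contact structures on quotients of $S^3$.
A homotopy criterion in terms of $lk(L_{X=Y},L_{X=-Y})$ is due to Dufraine \cite{Duf}.

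Lescop also proves that $p_1$ equals the Gompf invariant when $M$ is closed. In Subsection~\ref{subGompf}, we recover this complement from the same covering.

\section{Combings and finite coverings}

\subsection{Virtual lifts}

Fix a parallelization $\tau$ of $M$. Let $R$ be $M$ if $M$ is closed, and $M$ capped off by a ball otherwise. Using $\tau$, regard a section $X$ of $UM$ as a map $X\colon R\to S^2$ that is constant on the cap. The first vector of $\tau$ becomes the constant map $e_1$. The bundle $X^{\ast}TS^2$ restricts to $X^{\perp}$ over $M$, and $H^2(R;\ZZ)\to H^2(M;\ZZ)$ is an isomorphism. So $X$ is torsion if and only if the Euler class of $X^{\ast}TS^2$ has finite order.

\begin{definition}
A {\em virtual lift\/} of $X$ consists of a covering $q\colon\tilde R\to R$ with a finite number $n\geq1$ of sheets, and of a map $f\colon\tilde R\to SO(3)$ such that $fe_1=X\circ q$. Its {\em normalized degree\/} is $\deg(f)/n$.
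\end{definition}

\begin{lemma}
\label{lemlift}
Every torsion section has a virtual lift.
\end{lemma}
\bp
View $E=X^{\ast}TS^2$ as a Hermitian line bundle, and choose $n\geq 1$ such that $nc_1(E)=0$. Then $E^{\otimes n}$ is trivial, so it has a unit section $s$. The set
$$\tilde R=\{(m,v)\ ;\ m\in R,\ v\in E_m,\ v^{\otimes n}=s(m)\}$$
is an $n$-fold covering of $R$. For $(m,v)\in\tilde R$, $v$ is a unit vector orthogonal to $X(m)$. Let $f(m,v)$ be the matrix with columns $X(m)$, $v$ and $X(m)\times v$.
\eop

\subsection{The degree of a torsion combing}

We recall a standard fact.

\begin{lemma}
\label{lemadd}
For two maps $f$ and $g$ from a closed oriented $3$-manifold to $SO(3)$, we have $\deg(fg)=\deg(f)+\deg(g)$.
\end{lemma}
\bp
Let $u\in H^3(SO(3);\QQ)$ be the orientation class. The rational cohomology of $SO(3)\cong\RR P^3$ vanishes in degrees $1$ and $2$. By the K\"unneth formula and by restriction to the two factors, the multiplication of $SO(3)$ pulls $u$ back to $u\times1+1\times u$. Apply $(f,g)^{\ast}$.
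\eop

\begin{lemma}
\label{lemdelta}
All virtual lifts of a torsion section $X$ have the same normalized degree $\delta(X)\in\QQ$. It depends only on $[X]$, and it vanishes if $X$ is constant. If $g\colon R\to SO(3)$ is the identity near the cap, then
$$\delta(gX)=\delta(X)+\deg(g)\qquad\mbox{and}\qquad\delta(-X)=\delta(X).$$
\end{lemma}
\bp
Two virtual lifts can be pulled back to the fiber product of their coverings, and this does not change their normalized degrees. If $f$ and $f'$ lift $X$ over the same covering, then $f'=fk$ with $ke_1=e_1$. The map $k$ is not onto, so $\deg(k)=0$, and $\deg(f')=\deg(f)$ by Lemma~\ref{lemadd}. Since $p_{S^2}$ is a fibration, a homotopy of $X$ lifts to a homotopy of $f$. Hence $\delta(X)$ depends only on $[X]$.

A constant map has a constant lift. The Euler classes of $(gX)^{\perp}$ and $(-X)^{\perp}$ agree with that of $X^\perp$ up to sign, so $gX$ and $-X$ are torsion. They have the lifts $(g\circ q)f$ and $f\exp(\pi e_2)$, of respective degrees $n\deg(g)+\deg(f)$ and $\deg(f)$.
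\eop

\section{The variation formula}

\subsection{Two lemmas on linking numbers}

The first lemma is again standard.

\begin{lemma}
\label{lempull}
Let $\varphi\colon P\to Q$ be a map between closed oriented $3$-manifolds, where $Q$ is connected. Assume that $\varphi$ is transverse to two disjoint rationally null-homologous links $A$ and $B$. Then their preimages are rationally null-homologous, and
$$lk(\varphi^{-1}(A),\varphi^{-1}(B))=\deg(\varphi)\,lk(A,B).$$
\end{lemma}
\bp
By transversality and by Sard's theorem for $\varphi^{-1}(B)\to B$, almost every point of $B$ is a regular value of $\varphi$. Choose a rational chain $\Sigma$ with boundary $A$, transverse to $\varphi$ and to $B$, that meets $B$ at such points only. Then $\varphi^{-1}(A)$ bounds $\varphi^{-1}(\Sigma)$, and $\varphi^{-1}(B)$ bounds for the same reason. The contribution of a point $x$ to the intersection of $\varphi^{-1}(\Sigma)$ and $\varphi^{-1}(B)$ is that of $\varphi(x)$ to the intersection of $\Sigma$ and $B$, multiplied by the local degree of $\varphi$ at $x$. Sum over $x$.
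\eop

\begin{lemma}
\label{lemcircles}
The circles $C_{\pm1}=p_{S^2}^{-1}(\pm e_1)$ of $SO(3)$ satisfy $lk(C_1,C_{-1})=-\frac12$.
\end{lemma}
\bp
Set $r_t=\exp(te_1)$. Since $\exp(v)e_1=e_1+v_3e_2-v_2e_3+O(\|v\|^2)$, the circle $C_1$ is cooriented by the coordinates $(v_2,v_3)$, and oriented by $t\mapsto r_t$. The map $p_{S^2}$ commutes with the left actions of $SO(3)$, so the fiber through any $h$ is oriented by $t\mapsto hr_t$.

Let $D$ be the disk of radius $\pi$ in the oriented plane $\RR e_2\oplus\RR e_3$. The singular disk $\exp(D)$ meets $C_1$ only at the identity, with sign $+1$. Let $h=\exp(\pi e_2)$. Since $he_1=-e_1$, the boundary of $\exp(D)$ is the loop
$$t\in[0,2\pi]\ \longmapsto\ r_thr_{-t}=hr_{-2t},$$
which is $-2C_{-1}$.
\eop

\subsection{The key proposition}

\begin{proposition}
\label{propkey}
If $X$ and $Y$ are transverse torsion sections, then $L_{X=Y}$ and $L_{X=-Y}$ are rationally null-homologous, and
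$$2\,lk(L_{X=Y},L_{X=-Y})=\delta(Y)-\delta(X).$$
\end{proposition}
\bp
By transversality, the links avoid the cap. Since $H_1(M;\QQ)=H_1(R;\QQ)$, we may work in $R$. Choose lifts $f$ of $X$ and $g$ of $Y$ over a common $n$-fold covering $q\colon \tilde R\to R$, and define $k\colon\tilde R\to SO(3)$ by $f=gk$. For $\varepsilon=\pm1$,
$$(X-\varepsilon Y)\circ q=g\,(ke_1-\varepsilon e_1).$$
At a zero $x$ of this map, its differential is that of $p_{S^2}\circ k$ followed by the rotation $g(x)$, which maps $T_{\varepsilon e_1}S^2$ to $T_{X(q(x))}S^2$ preserving the orientation. Therefore $k$ is transverse to $C_{\varepsilon}$, and
$$q^{-1}(L_{X=\varepsilon Y})=k^{-1}(C_{\varepsilon})$$
as oriented links. This link is rationally null-homologous by Lemma~\ref{lempull}, and so is its image $nL_{X=\varepsilon Y}$ under $q$. Applying Lemma~\ref{lempull} to $q$ and to $k$, and then Lemmas~\ref{lemadd} and \ref{lemcircles}, we get
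$$n\,lk(L_{X=Y},L_{X=-Y})=\deg(k)\,lk(C_1,C_{-1})=\frac{\deg(g)-\deg(f)}{2}.$$
\eop

\section{On the map $p_1$}

\subsection{The map $p_1$ for parallelizations}
\label{subpar}

When $M$ is closed, let $W$ be a compact oriented $4$-manifold with boundary $M$, outward normal $N$ and signature $\sigma(W)$. By definition,
$$p_1(\tau)=p_1(W,\tau)-3\sigma(W),$$
where $p_1(W,\tau)$ is the first Pontrjagin number of $TW$ relative to the trivialization $N\oplus\tau$ over $\partial W$ \cite[Section 1]{KM}.
When $\partial M=S^2$, the same formula is used for a manifold $W$ with corners, whose boundary $M\cup(-[0,1]\times S^2)\cup(-B^3)$ is a copy of $R$. The trivialization is still $N\oplus\tau$ over $M$. On the rest of $\partial W$, it is the standard one of $[0,1]\times B^3$, which does not involve $\tau$ \cite[Subsection 4.1]{Les}.

For a map $g\colon M\to GL^+(\RR^3)$ that is the identity near $\partial M$, let $\tau g$ be the parallelization $(m,v)\mapsto\tau(m,g(m)v)$. We extend $g$ to $R$ by the identity. The next lemma is classical (compare \cite[Section 2]{KM}), and we include a proof for completeness.

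\begin{lemma}
\label{lemclassical}
Let $g$ be a map from a closed oriented $3$-manifold $P$ to $SO(3)$. Let $\Pi(g)$ be the relative Pontrjagin number of the product bundle with fiber $\RR\oplus\RR^3$ over $[0,1]\times P$, trivialized by the identity over $\{0\}\times P$ and by $1\oplus g$ over $\{1\}\times P$. Then $\Pi(g)=2\deg(g)$. If $P=R$ and $g$ is the identity near the cap, then
$$p_1(\tau g)-p_1(\tau)=\Pi(g)=2\deg(g).$$
\end{lemma}
\bp
Attaching a collar to $W$ shows that $p_1(\tau g)-p_1(\tau)=\Pi(g)$. The data defining $\Pi(g)$ are pulled back from $[0,1]\times SO(3)$ by $\mathrm{id}\times g$. So $\Pi(g)=c\deg(g)$ for a universal constant $c$.

We compute $c$ on the sphere $S^3=\partial B^4$ of unit quaternions. The parallelizations $\tau_r(x,v)=vx$ and $\tau_{\ell}(x,v)=xv$ satisfy $\tau_{\ell}=\tau_r\rho$, where the double covering $\rho(x)\colon v\mapsto xvx^{-1}$ has degree $2$. The frame $N\oplus\tau_r=(x,ix,jx,kx)$ comes from the complex frame $(x,jx)$, for the left multiplication by $i$. Relative to this frame, $c_1\in H^2(B^4,S^3)$ vanishes, and $c_2$ is the obstruction $\chi(B^4)=1$ to extending $N$. The identity $p_1=c_1^2-2c_2$ \cite[Corollary 15.5]{MS} gives $p_1(\tau_r)=-2$. Quaternionic conjugation reverses the orientation of $B^4$, and it carries $N\oplus\tau_r$ to $N\oplus\tau_{\ell}$ up to a constant matrix. Thus $p_1(\tau_{\ell})=2$, and $c=2$.
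\eop

\subsection{Proof of Theorem~\ref{thmmain}}
\label{subproof}

For a torsion section $X$, set
\begin{equation}
\label{eqdef}
p_1([X])=p_1(\tau)+2\delta(X).
\end{equation}
Lemma~\ref{lemdelta} shows that this is well defined and that (c) holds. Property (b) is Proposition~\ref{propkey}.

Let us check (a). Any parallelization can be written as $\tau g$. The Gram--Schmidt process deforms $g$ to a map to $SO(3)$ without changing the direction of $ge_1$. Lemmas~\ref{lemdelta} and \ref{lemclassical} then give
$$p_1([ge_1])=p_1(\tau)+2\deg(g)=p_1(\tau g).$$

For uniqueness, let $X$ be a torsion section, and choose $v\in S^2$ such that $v$ and $-v$ are regular values of $X$. The constant section $v$ is transverse to $X$ and homotopic to $e_1$. So (a) and (b) force $p_1([X])=p_1(\tau)-4\,lk(L_{X=v},L_{X=-v})$.

It remains to prove (d). Let $X$ and $Y$ be torsion sections with the same Spin$^c$-structure. By the homotopy extension property, we may assume that they agree outside a ball $B$ in the interior of $M$. The rotations that send $X(m)$ to $Y(m)$, for $m\in B$, form a circle bundle over $B$. The identity is a section over $\partial B$, and it extends over $B$ because $\pi_2(S^1)=0$. Thus $Y=gX$ for a map $g\colon R\to SO(3)$ that is the identity outside $B$, and
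$$p_1([Y])-p_1([X])=2\deg(g)$$
by Lemma~\ref{lemdelta}. If this difference vanishes, then $g\colon B/\partial B\to SO(3)$ lifts to a map of degree zero from the sphere $B/\partial B$ to $S^3$. By Hopf's degree theorem, $g$ is then null-homotopic relative to $\partial B$, so that $[Y]=[X]$.
\eop

\subsection{Comparing $p_1$ with the Gompf invariant}
\label{subGompf}

This subsection is not needed for Theorem~\ref{thmmain}. Assume that $M$ is closed, and give it the metric for which $\tau$ is orthonormal. Let $X$ be a torsion section. By \cite[Lemma 4.4]{Go}, $M$ bounds a compact almost-complex $4$-manifold $(W,J)$ whose field of complex tangencies is homotopic to $X^{\perp}$. After a homotopy of $J$, we have $JN=X$, and $Jv=X\times v$ for $v\in X^{\perp}$. The {\em Gompf invariant\/} \cite[Section 4]{Go} is
$$\theta_G([X])=c_1(W,J)^2-2\chi(W)-3\sigma(W),$$
where the square is computed with any lift of $c_1(W,J)$ to $H^2(W,M;\RR)$. The following result is obtained from surgery presentations in \cite[Subsection 4.3]{Les}.

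\begin{proposition}[Lescop]
For a torsion combing $[X]$ of a closed manifold $M$, we have $\theta_G([X])=p_1([X])$.
\end{proposition}
\bp
Let $f\colon\tilde R\to SO(3)$ be the lift constructed in Lemma~\ref{lemlift}. The $n$ local branches of the frame $(N,X,v,X\times v)$ differ by constant unitary matrices. So they are all parallel for one flat unitary connection on $TW_{|M}$. Extend it to a unitary connection $\nabla$ on $TW$ that is a product near $M$. The Chern--Weil forms of $\nabla$ vanish near $M$, and $p_1(\nabla)=c_1(\nabla)^2-2c_2(\nabla)$. The form $c_1(\nabla)$ represents a relative lift of $c_1(W,J)$. The form $c_2(\nabla)$ is the Euler form, and its integral is $\chi(W)$ because $N$ is parallel. Therefore
$$\theta_G([X])=\int_Wp_1(\nabla)-3\sigma(W).$$
Attach $[0,1]\times M$ to $W$ along $\{0\}\times M$, and extend $\nabla$ as a real connection for which $N\oplus\tau$ is parallel near $\{1\}\times M$. Computing $p_1(\tau)$ with this connection gives
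$$p_1(\tau)=\theta_G([X])+\int_{[0,1]\times M}p_1(\nabla).$$
Over $[0,1]\times\tilde R$, the pulled-back connection makes $N\oplus\tau f$ parallel at $0$ and $N\oplus\tau$ parallel at $1$. So the last integral is $-\Pi(f)/n$, which is $-2\delta(X)$ by Lemma~\ref{lemclassical}. Compare with (\ref{eqdef}).
\eop

\end{document}
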